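\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{empt}[equation]{}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Algebraic relations between cells]{Dynamics on networks:
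algebraic relations between cells come from \'etale maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Etale maps of graphs give rise to maps between network dynamical systems
and to invariant synchrony subspaces. We prove a converse for polynomial
systems. Fix a degree $d\ge 3$ and polynomial modules with algebraically
independent coefficients. Then, for all networks at once, every irreducible
invariant algebraic variety is an affine subspace. Those on which no cell is
at rest are exactly the synchrony subspaces. Every nonconstant algebraic map
of dynamical systems into the phase space of a connected network is induced
by an \'etale map. Along each solution the nonconstant signals, counted once
per synchrony class, are algebraically independent, and there is a version of
this over any differential field. The same rigidity holds for linearly
coupled bistable cubic cells with irrational threshold, for all but countably
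many coupling strengths. The bound $d\ge 3$ is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

We ask whether the combinatorics of a network explains all the exact
relations between its cells. In the groupoid formalism of Golubitsky, Stewart
and their coworkers \cite{SGP,GST,GS}, a system is assembled from a stock of
modules, which are repeated according to a directed graph. DeVille and Lerman
\cite{DL1,DL2} showed that the assembly is functorial. An \'etale map of
graphs, also called a graph fibration \cite{BV}, induces a map of dynamical
systems in the opposite direction, whatever the modules are. Synchrony
subspaces are images of such maps.

Converses are known for one kind of relation, the equality of two cells,
possibly after a time shift. A system of equalities is preserved by all
admissible vector fields only if it is balanced, that is, comes from an
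\'etale map \cite{SGP,GST}. Equalities that persist along hyperbolic periodic
orbits were studied in \cite{GRW1,GRW2,Stewart}. Following \cite{Joly}, Joly
and Percie du Sert \cite{JP} proved that for a generic smooth admissible
vector field the synchrony pattern of every solution is balanced.

Cells can be related in many other ways. One cell may be a function of
others, as in generalized synchronization \cite{RSTA}. Two cells may be
antisynchronous \cite{NSS}. Several cells may share a constant of motion, as
in the arrays of Watanabe and Strogatz \cite{WS}. For a single smooth system
there can be no converse covering all such relations, since any submanifold
can be swept out by the flow and any time-$t$ map is a conjugacy. For
polynomial modules and algebraic relations, however, the question makes
sense, and we answer it here.

Consider first a ring of six bistable cells,
\begin{equation}\label{eq:ring}
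\dot x_i=x_i(1-x_i)(x_i-\alpha)+\eps\,(x_{i-1}-x_i),\qquad i\in\ZZ/6 .
\end{equation}
The ring has \'etale maps onto the rings with $m=1,2,3$ nodes. These produce
the invariant subspaces $\{x_{i+m}=x_i\}$. If $\alpha=1/2$, the subspace
$\{x_{i+3}=1-x_i\}$ is invariant too, and no map of graphs explains it. Now
take $\alpha=\sqrt2-1$ and $\eps=1/\pi$. We will see that the equilibria and
the three synchrony subspaces are then the \emph{only} proper irreducible
invariant algebraic varieties, of any dimension and degree. Along any
nonconstant solution outside these subspaces, the six signals satisfy no
polynomial relation. The twelve signals $x_i(t)$, $x_i(t+\theta)$ satisfy none
either, unless the shift by $\theta$ acts on the solution as a rotation of the
ring.

The general result is the following. It combines
Theorems~\ref{thm:main}, \ref{thm:maps} and~\ref{thm:indep}.

\begin{theorem*}
Fix polynomial modules of degree $d\ge3$ with algebraically independent
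coefficients, and let $\Gamma$, $\Gamma'$ be any finite networks.
\begin{enumerate}
\item Every irreducible invariant algebraic subvariety of the phase space
$\PP\Gamma$ is an affine subspace. Those on which no cell is at rest are
exactly the images of the maps $\PP\varphi$, where $\varphi$ is a surjective
\'etale map with domain $\Gamma$.
\item If $\Gamma$ is connected, every nonconstant algebraic map of dynamical
systems from $\PP\Gamma'$ to $\PP\Gamma$ equals $\PP\varphi$ for an \'etale
map $\varphi\colon\Gamma\to\Gamma'$.
\item Along any solution on which no cell is at rest, the coordinates of the
cells are algebraically independent once synchronous cells are identified.
\end{enumerate}
\end{theorem*}

Thus the functor of DeVille and Lerman finds all the algebraic maps between
these systems, apart from constants. The degree does not grow with the
network: one generic family of cubic modules works for all graphs. Nor is the
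coupling assumed to be small. Theorem~\ref{thm:main} also describes the
varieties on which some cells are at rest, and Theorem~\ref{thm:linear} treats
explicit systems such as \eqref{eq:ring}.

The closest earlier results concern vector fields without network structure.
Jouanolou \cite{Jou} showed that a very general foliation of the projective
plane of degree at least two has no invariant algebraic curve. Coutinho and
Pereira \cite{CP} extended this to subvarieties of all dimensions. Building on
their work, Jaoui \cite{Jaoui} proved that a generic polynomial vector field
of degree at least two, in dimension at least two, is strongly minimal and
geometrically trivial. See \cite{DF} for equations with nonconstant
coefficients, \cite{DN} for the planar Lotka--Volterra system, and \cite{FJM}
for general bounds on relations between solutions. For a single node our
theorem overlaps with these results. They do not apply to a network, whose
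vector field is sparse, repeats the same coefficients many times, and really
does have invariant subvarieties. For uncoupled scalar cells the result goes
back to Rosenlicht \cite{Ros}; see also \cite{HI,NPT}.

Our proof starts from that uncoupled case. An automorphism of $\C$ makes the
coupling small without changing the degree of an invariant variety. As the
coupling tends to zero, the variety degenerates to a union of explicit affine
subspaces, and we study its leading deviation from one of them, in the spirit
of Poincar\'e's method of the small parameter. The difficulty is that the
linearized equation has a nonzero polynomial solution, which shifts one of two
synchronous cells in time. We exclude it at infinity. The monodromy of
solutions around their blow-up times prevents any part of the variety from
escaping there. The maximum principle then limits the deviation to linear
growth, whereas the time shift grows with degree $d$.

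\subsection{Structure of paper}

Section~\ref{sec:networks} sets up polynomial networks, states the
classification of invariant varieties, and derives its consequences. It ends
with examples showing the limits of the result. Section~\ref{sec:uncoupled}
deals with uncoupled cells. Section~\ref{sec:infinity} controls invariant
varieties near infinity, and Section~\ref{sec:rigid} shows that they are
affine when the coupling is small. The classification is proved in
Section~\ref{sec:proofs}. The Appendix collects the standard facts about
algebraic sets that we use.

\section{Invariant varieties of polynomial networks}\label{sec:networks}

\subsection{Networks and modules}

We follow \cite{DL1}. Fix a finite directed graph $C$ of colors and a positive
dimension for each of its nodes. A \emph{network} is a finite directed graph
$\Gamma=\{\Gamma_1\rightrightarrows\Gamma_0\}$ with a map to $C$. Loops and
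multiple edges are allowed. A node $a$ has a phase space $V_a=\C^{n_a}$, where
$n_a$ is the dimension attached to its color, and
$\PP\Gamma=\prod_{a\in\Gamma_0}V_a$.

The \emph{input tree} $I(a)$ consists of $a$ and the edges with target $a$.
The sources $s(\gamma)$ of these edges are the \emph{inputs} of $a$. The
isomorphism class of $I(a)$ over $C$ is the \emph{input type} $\tau(a)$. A map
of networks $\varphi\colon\Gamma\to\Gamma'$ is \emph{\'etale} if it induces
isomorphisms $I(a)\to I(\varphi(a))$. It defines a linear map
$\PP\varphi\colon\PP\Gamma'\to\PP\Gamma$ by
$\PP\varphi(x)_a=x_{\varphi(a)}$.

A \emph{module} for the input type $\tau$ of a node $a$ is a map
$w_\tau(x,u)\in V_a$, where $x\in V_a$ and $u=(u_\gamma)$ has one entry
$u_\gamma\in V_{s(\gamma)}$ for each edge of $I(a)$. It is required to be
invariant under the automorphisms of $I(a)$. As in \cite[Section~4]{DL1}, a
module may depend on the state of its own cell. A choice of one module for
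each input type gives a vector field $X_\Gamma$ on every $\PP\Gamma$:
\[
\dot x_a=w_{\tau(a)}\bigl(x_a,(x_{s(\gamma)})_{\gamma\in I(a)}\bigr).
\]
For \'etale $\varphi$, the map $\PP\varphi$ sends $X_{\Gamma'}$ to $X_\Gamma$
\cite{DL1}.

\begin{definition}\label{def:generic}
Let $d\ge3$ and $1\le e\le d$. A family of modules has \emph{degree $(d,e)$}
if the $i$th component of $w_\tau$ is
\[
f_{\tau,i}(x_i)+g_{\tau,i}(x,u).
\]
Here $f_{\tau,i}$ is a polynomial of degree $d$ in one variable, and the
\emph{coupling} $g_{\tau,i}$ is an invariant polynomial of degree at most $e$
containing no monomial $x_i^j$, $j\ge0$. The \emph{coefficients} of the family
are those of the $f_{\tau,i}$, together with the coordinates of the
$g_{\tau,i}$ in the basis of orbit sums of monomials. The family is
\emph{generic} if its coefficients are algebraically independent over $\Q$.
\end{definition}

For $e=d$ these are the general polynomial modules of degree $d$. For any
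finite set of input types, the generic real coefficients form a residual set
of full measure. Nothing is lost by working over $\C$, because the Zariski
closure of a real invariant set is invariant. Until
Subsection~\ref{sec:linear} we fix a generic family.

\subsection{The classification}

\begin{definition}
A \emph{pattern} on $\Gamma$ is a set $S\subset\Gamma_0$, together with an
equivalence relation $\bowtie$ on $\Gamma_0\setminus S$, such that:
\begin{enumerate}
\item every input of a node of $S$ lies in $S$;
\item if $a\bowtie b$, some isomorphism $I(a)\to I(b)$ takes each edge with
source in $S$ to an edge with source in $S$, and each other edge to an edge
with a $\bowtie$-equivalent source.
\end{enumerate}
We write
\[
\Delta(S,\bowtie)=\{x\in\PP\Gamma\mid x_a=0 \text{ for } a\in S,\
x_a=x_b\text{ for } a\bowtie b\}.
\]
\end{definition}

If $S=\emptyset$, then $\bowtie$ is a balanced equivalence relation. In this
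case $\Delta(\emptyset,\bowtie)$ is the image of $\PP\varphi$ for an \'etale
quotient map $\varphi\colon\Gamma\to\Gamma/{\bowtie}$, and we call it a
\emph{synchrony subspace}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a network and $Z\subset\PP\Gamma$ an irreducible algebraic
subvariety invariant under $X_\Gamma$. Then
\[
Z=p+\Delta(S,\bowtie)
\]
for a pattern $(S,\bowtie)$ and a point $p\in\PP\Gamma$. If $e\le d-2$, or if
no edge leads from $S$ to its complement, then $p_a=p_b$ whenever
$a\bowtie b$.
\end{theorem}

The proof is in Section~\ref{sec:proofs}. The cells in $S$ rest at an
equilibrium of the subnetwork that they form.

\begin{corollary}
The irreducible invariant subvarieties on which no $x_a$ is constant are
exactly the synchrony subspaces. If $\Gamma$ is strongly connected, the only
others are the equilibria. No $X_\Gamma$ has a nonconstant rational first
integral.
\end{corollary}

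\begin{proof}
Only the last claim needs an argument. The components of the level sets of a
first integral would be hyperplanes $\xi=c$ or $\xi-\eta=c$, where $\xi,\eta$
are distinct coordinates. Hence some $\xi$ or $\xi-\eta$ would be a first
integral. But the coefficient of $\xi^d$ in $\dot\xi$, and in
$\dot\xi-\dot\eta$, is the leading coefficient of some $f_{\tau,i}$ plus an
integer combination of coupling coefficients, so it is not zero.
\end{proof}

\subsection{Maps of dynamical systems}

By an \emph{algebraic map} we mean a holomorphic map, defined on a connected
open set, whose components are algebraic over the field of rational
functions. Rational maps are examples.

\begin{theorem}\label{thm:maps}
Let $\Gamma$ be connected, and let $h$ be a nonconstant algebraic map from an
open subset of $\PP\Gamma'$ to $\PP\Gamma$ with
$Dh\cdot X_{\Gamma'}=X_\Gamma\circ h$. Then $h=\PP\varphi$ for an \'etale map
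$\varphi\colon\Gamma\to\Gamma'$.
\end{theorem}

\begin{proof}
The Zariski closure $Z$ of the graph of $h$ is an irreducible invariant
subvariety of $\PP(\Gamma'\sqcup\Gamma)$. Let $(S,\bowtie)$ be its pattern.
Since $Z$ dominates $\PP\Gamma'$, the set $S$ misses $\Gamma'$, and no two
nodes of $\Gamma'$ are equivalent. Since $\dim Z=\dim\PP\Gamma'$, each
$a\in\Gamma_0\setminus S$ is equivalent to a unique node $\varphi(a)$ of
$\Gamma'$.

The node $\varphi(a)$ has no input in $S$, so $a$ has none. Hence no edge
joins $S$ to its complement in either direction. As $\Gamma$ is connected and
$h$ is nonconstant, $S=\emptyset$. Theorem~\ref{thm:main} now gives
$h(x)_a=x_{\varphi(a)}$. The isomorphisms $I(a)\to I(\varphi(a))$ supplied by
the pattern define $\varphi$ on edges and make it \'etale.
\end{proof}

In particular, the systems on two connected networks are birationally
conjugate only if the networks are isomorphic. Every birational symmetry of
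the system on a connected network comes from an automorphism of the network.

\subsection{Algebraic independence of signals}

In this subsection $K$ is a differential field whose constants contain $\C$.
Solutions have their coordinates in some differential field extension of $K$.
One may think of $K$ as a field of known signals: for instance $\C$, or
$\C(t,e^t)$, or the field generated by solutions of another system. The next
lemma uses the device of independent copies, which is standard in model
theory (cf.\ \cite{FJM}).

\begin{lemma}\label{lem:copies}
Let $X$ be a polynomial vector field. Suppose that for every $r$, each
irreducible invariant subvariety of the $r$-fold product
$X\times\dots\times X$ is defined by equations $\xi=c$ and $\xi-\eta=c$, with
$\xi,\eta$ coordinates and $c\in\C$. Let $x$ be a solution of $X$. Among the
coordinates of $x$ that are transcendental over $K$, choose one from each
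congruence class modulo $\C$. Then the chosen coordinates are algebraically
independent over $K$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $m$ be the number of
chosen coordinates and $t=\trdeg_KK(x)$. We must show that $m\le t$. Choose
$K_0\subset K$, finitely generated over $\C$, with $\trdeg_{K_0}K_0(x)=t$.

The $r$-fold tensor power of $K[x]$ over $K$ is a differential domain. It
contains $r$ copies $x^{(1)},\dots,x^{(r)}$ of $x$. The polynomials over $\C$
vanishing at these copies define an irreducible invariant subvariety of
$X\times\dots\times X$. The $rm$ copies of the chosen coordinates lie outside
$\C$ and are pairwise incongruent modulo $\C$. By hypothesis they are
algebraically independent over $\C$. Hence
\[
rm\le\trdeg_\C\C(x^{(1)},\dots,x^{(r)})\le\trdeg_\C K_0+rt .
\]
Let $r\to\infty$.
\end{proof}

Given a solution $x$ of $X_\Gamma$, Theorem~\ref{thm:main} applies to its
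Zariski closure over $\C$. We call the classes of the resulting relation
$\bowtie$ the \emph{synchrony classes} of $x$.

\begin{theorem}\label{thm:indep}
Let $x$ be a solution of $X_\Gamma$. Call a node $a$ \emph{known} if some
coordinate of $x_a$ is algebraic over $K$.
\begin{enumerate}
\item If $a$ is known, all coordinates of $x_a$ are algebraic over $K$, and
all inputs of $a$ are known.
\item Choose one node in each synchrony class of unknown nodes. The
coordinates of the chosen nodes are algebraically independent over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $K$ is algebraically closed. A disjoint union of copies of
$\Gamma$ is a network, so Lemma~\ref{lem:copies} applies. Each coordinate of
$x$ therefore either lies in $K$ or has the form $y_\mu+c$, where $c\in\C$ and
the $y_\mu$ are algebraically independent over $K$. Thus (2) follows from (1).

Suppose that $x_{a,i}\in K$. Then $\dot x_{a,i}\in K$, so the value of
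$g_{\tau(a),i}$ lies in $K$. Write this value as a polynomial in the $y_\mu$
over $K$. Its part of degree $e$ is a linear function of the coupling
coefficients, defined over $\Q$. If some argument of $g_{\tau(a),i}$ is not in
$K$, this linear function is nonzero on the orbit sum of the $e$th power of
that argument. By genericity it is then nonzero on $g_{\tau(a),i}$, which is a
contradiction.
\end{proof}

\begin{corollary}\label{cor:strong}
Let $\Gamma$ be strongly connected and $N=\dim\PP\Gamma$. Let $x^1,\dots,x^r$
be nonconstant holomorphic solutions on a disc, none contained in a proper
synchrony subspace.
\begin{enumerate}
\item Their $rN$ coordinates are algebraically independent over $\C$, unless
$x^p=\PP\varphi(x^q)$ for some $p\ne q$ and some automorphism $\varphi$ of
$\Gamma$.
\item A coordinate $\xi$ of $x^1$ that is transcendental over $K$ satisfies no
algebraic differential equation of order less than $N$ over $K$.
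\end{enumerate}
\end{corollary}

\begin{proof}
(1) Consider the pattern of $(x^1,\dots,x^r)$ on $r$ copies of $\Gamma$. Strong
connectivity gives $S=\emptyset$, and $\bowtie$ is trivial on each copy. The
set of nodes of copy $p$ that are equivalent to a node of copy $q$ contains
the inputs of its members. It is therefore empty or the whole copy. In the
second case we get an \'etale map $\Gamma\to\Gamma$ that is bijective on
nodes, and this is an automorphism.

(2) Let $K'$ be the differential field generated by $\xi$ over $K$. By
Theorem~\ref{thm:indep}, the $N$ coordinates of $x^1$ are algebraically
independent over $K$ and algebraic over $K'$. So $\trdeg_KK'=N$.
\end{proof}

In the language of model theory, a strongly connected network with no proper
synchrony subspace defines a strongly minimal, geometrically trivial set.

\subsection{Linear coupling}\label{sec:linear}

The method does not need all coefficients to be independent. One
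transcendental parameter can be enough.

\begin{theorem}\label{thm:linear}
Let $f$ be a polynomial of degree $d\ge3$ with simple roots $\rho$. Suppose
that the numbers $1/f'(\rho)$ span a $\Q$-vector space of dimension $d-1$. Let
$(w_{ij})$ be a real $N\times N$ matrix with $w_{ij}\ge0$ for $i\neq j$. Let
$\eps$ be transcendental over the field generated by the $w_{ij}$ and the
coefficients of $f$. Consider the system
\[
\dot x_i=f(x_i)+\eps\sum_j w_{ij}x_j .
\]
\begin{enumerate}
\item Every irreducible invariant subvariety is defined by equations
$x_i=\mathrm{const}$ and $x_i=x_j$. If the matrix is irreducible, these
subvarieties are the equilibria and the $(w_{ij})$-invariant subspaces defined
by equations $x_i=x_j$.
\item For any solution and any $K$ as above, the distinct coordinates that are
transcendental over $K$ are algebraically independent over $K$. If the matrix
is irreducible, either all coordinates are algebraic over $K$ or none is.
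\end{enumerate}
\end{theorem}

This too is proved in Section~\ref{sec:proofs}. For $f=x(1-x)(x-\alpha)$ we
have $f'(0)/f'(1)=\alpha/(1-\alpha)$, so the hypothesis on $f$ says that
$\alpha$ is irrational. The claims about \eqref{eq:ring} follow by applying
the theorem to one and to two copies of the ring.

\subsection{Examples}

\begin{example}[Degree two]
Let the cells be scalar and the modules quadratic. Four nodes with the same
input type and the same inputs obey one Riccati equation with time-dependent
coefficients. Their cross-ratio is therefore a first integral, for every
choice of modules. This is the mechanism behind \cite{WS}. It shows that
Theorem~\ref{thm:main} fails for $d=2$.
\end{example}

\begin{example}[Inputs at rest]
Let $(d,e)=(3,1)$, with scalar cells and one color. Take two nodes without
inputs, resting at different equilibria. Let each of them drive three nodes,
resting at the three roots of the resulting cubic. The sum of these three
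roots does not depend on the driver. Let a node $a$ receive the first triple
and a node $b$ the second. Then $x_a$ and $x_b$ obey the same equation and can
move in synchrony, although their inputs take different values. So the
definition of a pattern cannot ask for inputs at rest to be matched by value.
\end{example}

\begin{remark}
We do not know whether $p_a\ne p_b$ can occur for $a\bowtie b$ in the case
left open by Theorem~\ref{thm:main}, where $e\ge d-1$ and cells at rest drive
moving ones. We also make no claim about invariant manifolds that are not
algebraic.
\end{remark}

\section{Uncoupled cells}\label{sec:uncoupled}

\subsection{Flats}

From here to the end of Section~\ref{sec:rigid} we work in $\C^N$, with the
vector field
\[
F=\sum_{i=1}^N f_i(x_i)\,\partial_i .
\]
Each $f_i$ has degree $d\ge3$, leading coefficient $\ell_i$ and simple roots.
The $f_i$ need not be distinct. Consider the pairs $(f,\rho)$, where $f$ is one
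of the distinct polynomials among the $f_i$ and $\rho$ is a root of $f$. We
call $f'(\rho)$ a \emph{multiplier}. Its reciprocal $r(f,\rho)$ is the residue
of $dx/f$ at $\rho$, so $\sum_\rho r(f,\rho)=0$ for each $f$.

\begin{definition}
$F$ is \emph{nonresonant} if every $\Q$-linear relation among the numbers
$r(f,\rho)$ is a combination of the relations $\sum_\rho r(f,\rho)=0$.
\end{definition}

We assume throughout that $F$ is nonresonant. Since $d\ge3$, it follows that
\begin{equation}\label{eq:irr}
\text{the multipliers of two different pairs $(f,\rho)$ have an irrational
ratio.}
\end{equation}

\begin{definition}
A \emph{flat} is a nonempty subset $\Delta\subset\C^N$ defined by some of the
equations $x_i=\rho$, where $f_i(\rho)=0$, and $x_i=x_j$, where $f_i=f_j$. Its
\emph{frozen set} consists of the indices $i$ for which $x_i$ is constant on
$\Delta$. A point of $\Delta$ is \emph{generic} if it lies in no smaller flat.
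\end{definition}

There are finitely many flats, and they are invariant. A flat that contains a
generic point of $\Delta$ contains $\Delta$. On a flat $\Delta$ we use
coordinates $y_1,\dots,y_k$, one from each class of equal nonconstant $x_i$.
The restriction of $F$ is then $\sum_\mu f_\mu(y_\mu)\partial_\mu$, and it is
again nonresonant.

The following is a version of Rosenlicht's theorem \cite{Ros}, proved by the
method of Ax \cite{Ax}; compare \cite{HI,NPT}. We include a proof for the case
of several polynomials.

\begin{proposition}\label{prop:flats}
Every irreducible $F$-invariant subvariety is a flat.
\end{proposition}

\begin{proof}
An invariant variety is a union of Zariski closures of solutions, and there
are finitely many flats. So it is enough to treat the closure of one
holomorphic solution $x(t)$. Its constant coordinates are roots, and equal
nonconstant coordinates have the same $f_i$. We must show that its distinct
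nonconstant coordinates are algebraically independent.

Suppose that $x_1,\dots,x_m$ is a minimal dependent set of them, so $m\ge2$.
Put $E=\C(x_1,\dots,x_m)$ and $\omega_i=dx_i/f_i(x_i)\in\Omega_{E/\C}$. Up to a
factor there is exactly one linear relation $\sum a_i\omega_i=0$ over $E$, and
all the $a_i$ are nonzero. Normalize $a_1=1$. The Lie derivative along $d/dt$
kills each $\omega_i$, so $\sum\dot a_i\omega_i=0$. As $\dot a_1=0$, all the
$a_i$ are complex numbers. Thus
\[
\sum_{i,\rho}a_i\,r(f_i,\rho)\,d\log(x_i-\rho)=0 .
\]

Let $\chi\colon\C\to\Q$ be $\Q$-linear, and put
$n_{i\rho}=\chi(a_i\,r(f_i,\rho))$. Take residues along the prime divisors of a
normal projective model of $E$ and apply $\chi$. We find that
$\sum n_{i\rho}\operatorname{div}(x_i-\rho)=0$. Hence
$\sum n_{i\rho}\,d\log(x_i-\rho)=0$, that is,
\[
\sum_i q_i(x_i)\,\omega_i=0,\qquad
q_i(x)=\sum_\rho n_{i\rho}\frac{f_i(x)}{x-\rho}.
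\]
By uniqueness of the relation, $q_i(x_i)/a_i=q_j(x_j)/a_j$ for all $i,j$.

Fix $i$ and vary $\chi$. By nonresonance, $(n_{i\rho})_\rho$ runs through all
rational vectors with sum zero. The corresponding $q_i$ span the polynomials
of degree at most $d-2$, and $x$ is one of these. Therefore $x_1\in\C[x_2]$
and $x_2\in\C[x_1]$. So $x_1=Q(x_2)$ for an invertible affine function $Q$.
Differentiating in $t$ gives $f_1\circ Q=Q'f_2$. Hence $Q$ takes each root of
$f_2$ to a root of $f_1$ with the same multiplier. By \eqref{eq:irr} it fixes
each root. Thus $x_1=x_2$, a contradiction.
\end{proof}

\subsection{Linear equations on a flat}

Let $\Delta$ be a flat with coordinates $y$. The derivation $F$ extends
uniquely to the algebraic closure of $\C(y)$, and the extension commutes with
the Galois group. An irreducible polynomial $P$ divides $FP$ exactly when its
zero set is invariant. By Proposition~\ref{prop:flats} the possibilities, up
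to scalars, and their cofactors $K_P=FP/P$ are
\begin{equation}\label{eq:cofactors}
P=y_\mu-\rho,\quad K_P=\frac{f_\mu(y_\mu)}{y_\mu-\rho};\qquad\qquad
P=y_\mu-y_{\mu'},\quad
K_P=\frac{f_\mu(y_\mu)-f_\mu(y_{\mu'})}{y_\mu-y_{\mu'}} ,
\end{equation}
where $f_\mu(\rho)=0$ in the first case and $f_\mu=f_{\mu'}$ in the second.

\begin{lemma}\label{lem:eigen}
Let $h\ne0$ be an algebraic function on $\Delta$ with $Fh=ch$, where
$c\in\C$. Then $h$ is constant and $c=0$.
\end{lemma}

\begin{proof}
The $j$th elementary symmetric function of the conjugates of $h$ satisfies the
same equation with $jc$ in place of $c$. So we may assume that $h$ is
rational. Since $Fh/h$ has no poles, $h$ is a constant times $\prod P^{n_P}$,
with $P$ as in \eqref{eq:cofactors}. Then $\sum n_PK_P=c$.

The monomial $y_\mu y_{\mu'}^{d-2}$ occurs only in the cofactor of
$y_\mu-y_{\mu'}$, so these factors are absent. Separating variables, we see
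that $\sum_\rho n_{\mu\rho}f_\mu(y)/(y-\rho)$ is a constant $c_\mu$ for each
$\mu$. Evaluation at $\rho$ gives $n_{\mu\rho}=c_\mu\, r(f_\mu,\rho)$. By
\eqref{eq:irr}, all the $n_{\mu\rho}$ vanish.
\end{proof}

We write $H=\sum\ell_ix_i^d\,\partial_i$ for the top degree part of $F$. Its
solutions are
\begin{equation}\label{eq:H}
x_i(t)=x_i(0)\bigl(1-(d-1)\ell_i\,x_i(0)^{d-1}\,t\bigr)^{-1/(d-1)} .
\end{equation}
They tend to $0$ as $t\to\infty$ along any ray that avoids the branch points.
The degree of a rational function means the degree of its numerator minus that
of its denominator.

\begin{lemma}\label{lem:cohom}
Let $\Phi$ be a polynomial of degree at most $d$ on $\Delta$. Let $u$ be an
algebraic function on $\Delta$ with $Fu=\kappa u+\Phi$.
\begin{enumerate}
\item If $\kappa$ is a multiplier of one of $f_1,\dots,f_N$, then $u$ is
affine.
\item If $\kappa=f_\nu'(y_\nu)$, then $u$ is rational. If moreover
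$\deg u\le1$, then $u$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $F(f_\mu(y_\mu))=f_\mu'(y_\mu)f_\mu(y_\mu)$. The difference between
$u$ and the average of its conjugates solves the equation with $\Phi=0$. By
Lemma~\ref{lem:eigen} this difference is zero in case (1), and is a constant
multiple of $f_\nu(y_\nu)$ in case (2). So $u$ is rational.

Suppose that $u$ has a pole of order $m\ge1$ along an irreducible polynomial
$P$, and write $u=h/P^m$. Since $Fu$ has no pole of order $m+1$, the
polynomial $P$ divides $FP$. On the flat $\{P=0\}$ the function $h$ is nonzero
and satisfies
\[
Fh=(\kappa+mK_P)\,h .
\]
On this flat each of $\kappa$ and $K_P$ is either a multiplier or a
nonconstant function $f'_\mu(y_\mu)$. We remove the nonconstant terms by
dividing $h$ by $f_\nu(y_\nu)$ or $f_\mu(y_\mu)^m$, or both. What remains is an
equation as in Lemma~\ref{lem:eigen}, with $c$ equal to $\lambda+m\lambda'$,
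$\lambda$, $m\lambda'$ or $0$, where $\lambda,\lambda'$ are multipliers. The
first three values are nonzero, by \eqref{eq:irr}, and so cannot occur.

Hence we are in case (2), $P=y_\mu-y_{\mu'}$, and $h$ restricts to a nonzero
multiple of $f_\nu(y_\nu)f_\mu(y_\mu)^m$. The other linear factors of the
denominator of $u$ still have degree one on $\{P=0\}$. It follows that
$\deg u\ge d(m+1)-m>1$. This proves (2), and shows that $u$ is a polynomial in
case (1).

In case (1), suppose that $\deg u\ge2$. The top degree part of $u$ is then
killed by the top degree part of $F|_\Delta$. By \eqref{eq:H} it equals its
value at $0$, which is zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:L}
For an affine function $A$ on $\Delta$ put $L_\nu A=FA-f_\nu'(y_\nu)A$. The
terms of degree $d$ in $L_\nu A$ depend only on the linear part $A^{\lin}$,
and they vanish only if $A^\lin=0$. If $\deg L_\nu A\le d-2$, then $A=0$.
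\end{lemma}

\begin{proof}
If $A^\lin=\sum\beta_\mu y_\mu$, the terms of degree $d$ are
$\sum\beta_\mu\ell_\mu y_\mu^d-d\,\ell_\nu y_\nu^{d-1}\sum\beta_\mu y_\mu$.
They vanish only if all the $\beta_\mu$ do. If $A$ is a nonzero constant, then
$L_\nu A$ has degree $d-1$.
\end{proof}

\section{Invariant varieties near infinity}\label{sec:infinity}

\subsection{Twisting by monodromy}

Let $k\ge1$. Let $\cC$ be a finite nonempty union of $k$-dimensional linear
subspaces of $\C^N$, each defined by equations $x_i=0$ and $x_i=x_j$. For
$x\neq0$ put $\psi(x)=\dist(x,\cC)/|x|$. The field $H$ has many nonlinear
invariant varieties, but none of bounded degree can stay close to $\cC$ near
the origin. Limits of varieties are understood as in~\ref{app:limits}.

\begin{lemma}\label{lem:twist}
For every $D$ there is $\eta_0>0$ with the following property. Let $Y$ be an
irreducible $H$-invariant variety of dimension $k$ and degree at most $D$. If
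$\psi\le\eta_0$ on $Y\cap\{0<|x|<1\}$, then $Y\subset\cC$.
\end{lemma}

\begin{proof}
Otherwise there are such varieties $Y_n\not\subset\cC$ with $\psi\le1/n$ on
$Y_n\cap\{0<|x|<1\}$. Let $I$ be the set of indices $i$ with
$x_i\not\equiv0$ on $Y_n$. Put $i,j\in I$ in the same class if
$\ell_ix_i^{d-1}=\ell_jx_j^{d-1}$ on $Y_n$. In that case $x_i/x_j$ is constant
on $Y_n$, with finitely many possible values. These proportionalities and the
equations $x_i=0$, $i\notin I$, define a linear subspace
$\Lambda\supset Y_n$. After passing to a subsequence, $I$, the classes and
$\Lambda$ do not depend on $n$.

For a general initial point in $Y_n$, different classes have different branch
points in \eqref{eq:H}. Continue the solution along a loop around one of them.
This multiplies the coordinates of one class by
$\zeta=e^{2\pi\sqrt{-1}/(d-1)}\ne1$ and leaves the others unchanged. Call this
linear map a \emph{twist}. The solution stays in $Y_n$, so every twist
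preserves $Y_n$.

Next let $t\to\infty$ in \eqref{eq:H}. The solution tends to $0$, and for
$i,j\in I$ the ratio $|x_i(t)/x_j(t)|$ tends to $|\ell_j/\ell_i|^{1/(d-1)}$. So
we can choose $r_n\to0$ and a subsequence along which $r_n^{-1}Y_n$ converges
to a set $Y_\infty$ containing a point $p$ with $p_i\ne0$ for all $i\in I$.
The set $Y_\infty$ has pure dimension $k$, lies in $\Lambda\cap\cC$, and is
preserved by the twists. It is therefore a union of components of $\cC$. Let
$\Delta\subset\Lambda$ be one that contains $p$.

If $\Delta=\Lambda$, then $Y_n\subset\cC$, contrary to our choice. So one of
the equations defining $\Delta$ fails on $\Lambda$. It holds at $p$, so it must
be an equation $x_i=x_j$ with $i,j\in I$ in different classes. Twist the class
of $i$. The image of $\Delta$ is a component of $\cC$ on which
$x_i=\zeta x_j\not\equiv0$. No component of $\cC$ has this property.
\end{proof}

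\subsection{Nothing escapes to infinity}

\begin{proposition}\label{prop:escape}
Let $X_n\to F$ be polynomial vector fields of degree at most $d$. Let $Z_n$ be
irreducible $X_n$-invariant varieties of dimension $k\ge1$ and degree at most
$D$. Suppose that their closures in the projective space $\CP^N$ converge to a
set $Z_\infty$. Then $W=Z_\infty\cap\C^N$ is a nonempty union of
$k$-dimensional flats, and $Z_\infty$ is the closure of $W$.
\end{proposition}

\begin{proof}
By \ref{app:limits} and Proposition~\ref{prop:flats}, $W$ is a union of
$k$-dimensional flats. If $R_n\to\infty$, then $R_n^{-1}Z_n$ is invariant
under the field $R_n^{-d}X_n(R_nx)$, which tends to $H$. So every limit of the
varieties $R_n^{-1}Z_n$ is $H$-invariant.

If $W$ were empty, the numbers $R_n=\dist(0,Z_n)$ would tend to infinity. We
would get a nonempty $H$-invariant limit missing the open unit ball. This is
impossible by \eqref{eq:H}.

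Let $\cC$ be the union of the direction spaces of the flats in $W$. Suppose
that $Z_\infty$ contains a point at infinity $[p]$ with $\psi(p)>0$. Choose
$0<\eta<\min(\eta_0,\psi(p))$, and choose $R>0$ so that $\psi<\eta$ on
$W\cap\{|x|\ge R\}$. For large $n$ the closed set
\[
\{x\in Z_n\mid |x|\ge R,\ \psi(x)\ge\eta\}
\]
is nonempty. Let $q_n$ be a point of least norm in it. By the choice of $R$,
the numbers $R_n=|q_n|$ tend to infinity.

Along a subsequence, $R_n^{-1}Z_n$ converges to an $H$-invariant set $Y$, and
$q_n/R_n$ converges to a point $q\in Y$ with $\psi(q)\ge\eta$. The minimality
of $|q_n|$ gives $\psi\le\eta$ on $Y\cap\{0<|x|<1\}$. By
Lemma~\ref{lem:twist}, the component of $Y$ through $q$ lies in $\cC$. Hence
$\psi(q)=0$, a contradiction.
\end{proof}

\section{Rigidity of flats under small coupling}\label{sec:rigid}

\subsection{Statement}

Let $G=\sum G_i\partial_i$ be a polynomial vector field of degree at most $d$.
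A set $S$ of indices is \emph{closed} if, for each $i\in S$, the polynomial
$G_i$ involves only the variables $x_S=(x_j)_{j\in S}$. If $i$ is frozen on a
flat, we write $\rho_i$ for the value of $x_i$ there, and
$\lambda_i=f_i'(\rho_i)$.

\begin{definition}\label{def:transmit}
$G$ is \emph{transmitting} if, for each flat $\Delta$ whose frozen set $S$ is
not closed, there is $i\in S$ such that $G_i|_\Delta$ is not a linear
combination of $1$ and the polynomials $f_\mu(y_\mu)-\lambda_iy_\mu$.
\end{definition}

A nonconstant linear combination of this kind has degree $d$. So it is enough
that $G_i|_\Delta$ have degree one for some $i\in S$.

Given a flat $\Delta$ with frozen set $S$, we use coordinates $(x_S,y,v)$ on
$\C^N$. Here $y$ is as before. For each remaining index $j$ we put
$v_j=x_j-y_{\mu(j)}$, where $x_j=y_{\mu(j)}$ on $\Delta$. Thus
$\Delta=\{x_S=\rho_S,\ v=0\}$. We write $X^y$, $X^v$ for the components of a
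vector field $X$ in these coordinates. Then
\begin{equation}\label{eq:J}
F^v(y,0)=0,\qquad
\partial_vF^v(y,0)=J(y):=\operatorname{diag}\bigl(f'_{\mu(j)}(y_{\mu(j)})\bigr).
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $G$ be transmitting, and let $X_n=F+\eps_nG$ with $0\neq\eps_n\to0$. Let
$Z_n$ be irreducible $X_n$-invariant varieties of dimension $k\ge1$ and degree
at most $D$. After passing to a subsequence, there is a flat $\Delta$ with
closed frozen set $S$ such that
\[
Z_n=\{x_S=z_n,\ v=A_n(y)\},
\]
where $z_n\to\rho_S$ and the $A_n$ are affine maps tending to $0$.
\end{proposition}

The proof takes the next two subsections. We pass to subsequences without
further comment. By Proposition~\ref{prop:escape}, the $Z_n$ converge to a
nonempty union $W$ of $k$-dimensional flats. Let $\Delta$ be one of these
whose frozen set $S$ has the largest cardinality. We use the following
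observation three times.

\begin{empt}\label{empt:graph}
Let $Y\subset\C^N\times\C^l$ have pure dimension $k$ and be invariant under a
polynomial vector field that projects to $F$. Let $Y'$ be a component of $Y$
containing a point $(x,u)$, where $x$ is a generic point of $\Delta$. The
closure of the projection of $Y'$ is a flat. It contains $x$ and has dimension
at most $k$, so it is $\Delta$. Hence, on $Y'$, the coordinates $u$ are
algebraic functions on $\Delta$, and the vector field acts on them as $F$
does. The same holds with $\Delta\times\C^l$ in place of $\C^N\times\C^l$.
\end{empt}

\subsection{Frozen coordinates}

Let $B$ be a closed ball in $\C^N$, centered at a point of $\Delta$, such that
$B\cap W$ consists of generic points of $\Delta$.

\medskip\noindent\textbf{Step 1: the set $S$ is closed.}
Fix $i\in S$ and put
\[
\delta_n=\max\Bigl(|\eps_n|,\ \max_{Z_n\cap B}|x_i-\rho_i|\Bigr).
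\]
Embed $Z_n$ in $\C^N\times\C$ as the graph of $u=(x_i-\rho_i)/\delta_n$. The
graph has the same degree as $Z_n$, and it is invariant under
\[
\dot x=X_n(x),\qquad
\dot u=\frac{f_i(x_i)}{x_i-\rho_i}\,u+\frac{\eps_n}{\delta_n}\,G_i(x).
\]
Let $s=\lim\eps_n/\delta_n$, and let $Y$ be the limit of the graphs. Since
$|u|\le1$ over $B$, the set $Y$ has a point over $B\cap W$. If $s=0$, it has
such a point with $|u|=1$. By \ref{empt:graph} we obtain an algebraic function
$u$ on $\Delta$, nonzero if $s=0$, with
\[
Fu=\lambda_iu+s\,G_i|_\Delta .
\]
Lemma~\ref{lem:eigen} shows that $s\ne0$. Lemma~\ref{lem:cohom}(1) shows that
$u$ is affine. So $G_i|_\Delta$ is a linear combination of $1$ and the
$f_\mu(y_\mu)-\lambda_iy_\mu$. This holds for all $i\in S$, and $G$ is
transmitting. Hence $S$ is closed.

\medskip\noindent\textbf{Step 2: $x_S$ is constant on $Z_n$.}
The variables $x_S$ form a subsystem of $X_n$. By the implicit function
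theorem it has an equilibrium $z_n\to\rho_S$. We may write the subsystem as
$\dot x_S=M_n(x_S)(x_S-z_n)$, where the polynomial matrices $M_n$ converge to
a matrix $M$ with $M(\rho_S)=\operatorname{diag}(\lambda_i)$.

Suppose that $x_S-z_n$ is not identically zero on $Z_n$. By irreducibility,
$\delta_n=\max_{Z_n\cap B}|x_S-z_n|$ is then positive. The graph of
$u=(x_S-z_n)/\delta_n$ over $Z_n$ is invariant under $\dot x=X_n(x)$,
$\dot u=M_n(x_S)u$. As in Step~1, we obtain algebraic functions $u_i$ on
$\Delta$, not all zero, with $Fu_i=\lambda_iu_i$. This contradicts
Lemma~\ref{lem:eigen}.

\subsection{Moving coordinates}

By Step~2, $x_S=\rho_S$ on all of $W$. By the choice of $\Delta$, every
component of $W$ has frozen set exactly $S$. Substitute $x_S=z_n$ in $X_n$ and
discard the variables $x_S$. We still have $X_n\to F$ and $\deg X_n\le d$, so
Proposition~\ref{prop:escape} still applies. Now $W$ is a union of
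\emph{linear} subspaces, and $\Delta=\{v=0\}$.

Choose a closed ball $B_0\subset\Delta$ on which the coordinates $y_\mu$ are
pairwise distinct and larger in modulus than all the roots. Put
\[
\Omega=\{ty\mid y\in B_0,\ |t|\ge1\},\qquad
T=\{ty\mid y\in B_0,\ |t|=1\}.
\]
All points of $\Omega$ are generic points of $\Delta$. The directions of
$\Omega$ form a compact set that misses the other components of $W$. So for
small $\theta>0$ the projective closure of
\[
\cN=\{(y,v)\mid y\in\Omega,\ |v|\le\theta|y|\}
\]
misses the projective closures of those components.
Proposition~\ref{prop:escape} therefore gives
\begin{equation}\label{eq:thin}
\sup_{Z_n\cap\cN}|v|/|y|\longrightarrow0 .
\end{equation}
For an affine map $A$ put
\[
\delta_n(A)=\max\{\,|v-A(y)|\ :\ (y,v)\in Z_n\cap\cN,\ y\in T\,\}.
\]

\medskip\noindent\textbf{Step 3: the deviation grows at most linearly.}
We claim that for large $n$ and every affine $A$,
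\begin{equation}\label{eq:growth}
|v-A(ty)|\le|t|\,\delta_n(A)\qquad
\text{whenever } y\in B_0,\ |t|\ge1,\ (ty,v)\in Z_n\cap\cN .
\end{equation}
Fix $y$. The algebraic set $\{(t,v)\mid(ty,v)\in Z_n\}$ is a section of $Z_n$
by a linear subspace of codimension $k-1$. So it has no isolated points. Let
$\Sigma$ be its part where $|t|\ge1$ and $|v|\le\theta|ty|$. By
\eqref{eq:thin} the second inequality is strict on $\Sigma$, so all boundary
points of $\Sigma$ have $|t|=1$.

Let $w$ be the composite of $(v-A(ty))/t$ with a linear form of norm one. It
is holomorphic and bounded on $\Sigma$. For $m\ge1$ the function $w^m/t$ tends
to zero at infinity. The maximum principle~\ref{app:max} gives
$|w|^m\le|t|\,\delta_n(A)^m$. Take $m$th roots and let $m\to\infty$. This
proves \eqref{eq:growth}.

\medskip\noindent\textbf{Step 4: $Z_n$ is affine.}
Every interior point of $B_0$ is a limit of points of $Z_n\cap\cN$ lying over
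$T$. Apply this to $k+1$ affinely independent points. It shows that for large
$n$ the function $\delta_n(\cdot)$ attains its minimum $\delta_n$ at some
$A_n$. Since $\delta_n\le\delta_n(0)\to0$, it also shows that $A_n\to0$.

If $\delta_n=0$, an open subset of $Z_n$ lies in the graph of $A_n$. Then
$Z_n$ is this graph, and the proposition is proved. So suppose that
$\delta_n>0$ for all $n$. Make the affine change of coordinates
\[
u=\bigl(v-A_n(y)\bigr)/\delta_n ,
\]
and let $Y\subset\Delta\times\C^{N-k}$ be the limit of the images of the
$Z_n$. The set $Y$ has a point over each interior point of $B_0$. A bounded
sequence $(y_n,u_n)$ corresponds to points with $v_n\to0$. So
\eqref{eq:growth} gives
\begin{equation}\label{eq:growthY}
|u|\le|t|\qquad
\text{whenever } y\in\operatorname{int}B_0,\ |t|\ge1,\ (ty,u)\in Y .
\end{equation}

By \eqref{eq:J}, in the new coordinates $X_n$ reads
\[
\dot y=F^y(y)+o(1),\qquad \dot u=J(y)u+\Phi_n(y)+o(1),
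\]
where $o(1)$ denotes a polynomial of bounded degree tending to zero, and
\[
\Phi_n(y)=\delta_n^{-1}\bigl(X_n^v-A_n^\lin X_n^y\bigr)(y,A_n(y))
\]
has degree at most $d$. The $\Phi_n$ are bounded. Otherwise we could divide the
vector field by $\|\Phi_n\|$ and conclude that $Y$ is invariant under a
nonzero vertical field $\Phi(y)\partial_u$. Then $Y$ would contain a whole line
over some interior point of $B_0$, contradicting \eqref{eq:growthY}. So we may
assume that $\Phi_n\to\Phi$, and $Y$ is invariant under
\[
\dot y=F^y(y),\qquad \dot u=J(y)u+\Phi(y).
\]

Let $Y'$ be a component of $Y$ with a point over $T$. By \ref{empt:graph} and
Lemma~\ref{lem:cohom}(2), it is the closure of the graph of a rational map
$u(y)$. By \eqref{eq:growthY} the components of $u$ have degree at most one.
So, by the same lemma, $u$ is affine. If $Y''$ is another such component, the
difference of the two affine maps solves $Fu=Ju$. It vanishes by
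Lemma~\ref{lem:L}.

Thus all the points of $Y$ over $T$ lie on the graph of a single affine map
$A$. This means that
\[
\delta_n(A_n+\delta_nA)=o(\delta_n),
\]
which contradicts the minimality of $\delta_n$.
Proposition~\ref{prop:rigid} is proved. \qed

\subsection{The position of the affine subspaces}

We return to the coordinates $(x_S,y,v)$. For an affine map $A=(A_j)$ put
$LA=FA-JA=(L_{\mu(j)}A_j)_j$.

\begin{lemma}\label{lem:position}
In the situation of Proposition~\ref{prop:rigid}, let
$\Psi_n(y)=G^v(z_n,y,0)$.
\begin{enumerate}
\item $G^v|_\Delta=LA$ for some affine map $A$.
\item If $\deg\Psi_n<d$ for all $n$, then $A_n^\lin=0$ for large $n$.
\item If $\deg\Psi_n\le d-2$ for all $n$, then $A_n=0$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The invariance of $Z_n$ says that $X_n^v=A_n^\lin X_n^y$ at the points
$(z_n,y,A_n(y))$. Expanding with the help of \eqref{eq:J}, we get an identity
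of polynomials in $y$,
\begin{equation}\label{eq:LA}
LA_n=\eps_n\Psi_n+o(\|A_n\|).
\end{equation}
By Lemma~\ref{lem:L}, $L$ is injective. Hence $A_n/\eps_n$ is bounded, and any
limit point $A$ of this sequence satisfies (1).

For (3), keep only the terms of degree $d-1$ and $d$ in \eqref{eq:LA}.
Lemma~\ref{lem:L} gives $\|A_n\|=o(\|A_n\|)$. For (2), keep only the terms of
degree $d$. In the invariance equation these involve $A_n$ only through
$A_n^\lin$, so the error in this degree is $o(\|A_n^\lin\|)$.
Lemma~\ref{lem:L} gives $\|A_n^\lin\|=o(\|A_n^\lin\|)$.
\end{proof}

\section{Proofs of the classification theorems}\label{sec:proofs}

\subsection{Making the coupling small}

\begin{empt}\label{empt:transfer}
Let $F$ be nonresonant and $G$ transmitting. Let $\eps$ be transcendental over
the field $k_1$ generated by their coefficients. Let $Z$ be an irreducible
variety of positive dimension, invariant under $F+\eps G$.

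Choose numbers $\eps_n\to0$ that are transcendental over $k_1$. Choose
automorphisms $\sigma_n$ of $\C$ that fix $k_1$ and send $\eps$ to $\eps_n$. By
\ref{app:conj}, the varieties $Z_n=\sigma_n(Z)$ satisfy the hypotheses of
Proposition~\ref{prop:rigid}. So we obtain $\Delta$, $S$, $z_n$ and $A_n$ as in
that proposition.

It follows that $Z=\sigma_n^{-1}(Z_n)$ is an affine subspace. The direction
space of $\Delta$ is defined over $\Q$. So if $A_n^\lin=0$, then $Z$ is
parallel to $\Delta$. If $A_n=0$, then in addition $v=0$ on $Z$.
\end{empt}

\subsection{Linear coupling}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $f_i=f$ and $G_i=\sum_jw_{ij}x_j$. Then $F$ is nonresonant. Suppose that
the frozen set $S$ of a flat is not closed. Then $w_{ij}>0$ for some $i\in S$
and $j\notin S$. The weights in $G_i$ of all indices outside $S$ are
nonnegative, so $G_i$ has degree exactly one on the flat. Thus $G$ is
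transmitting.

Since $\deg G\le d-2$, we may apply \ref{empt:transfer} and
Lemma~\ref{lem:position}(3). They show that an irreducible invariant variety
is defined by equations $x_i=x_j$ and by fixing $x_S$, where $S$ is closed. If
the matrix is irreducible, $S$ is empty or contains all indices. A subspace
defined by equations $x_i=x_j$ is $F$-invariant, so it is invariant under
$F+\eps G$ exactly when it is invariant under the matrix. This proves (1).

A product of copies of the system is a system of the same kind. So the first
claim in (2) follows from (1) and Lemma~\ref{lem:copies}. If $x_i$ is algebraic
over $K$, then so is $\sum_{j\ne i}w_{ij}x_j$. By the first claim and the
nonnegativity of the weights, so is every $x_j$ with $w_{ij}>0$. This proves
the second claim.
\end{proof}

\subsection{Generic modules}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z$ is a point, take $S=\Gamma_0$. So let $\dim Z\ge1$. We index the
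coordinates of $\PP\Gamma$ by pairs $(a,i)$ and write $X_\Gamma=F+G_g$. Here
$F$ is the uncoupled field with $f_{(a,i)}=f_{\tau(a),i}$, and $G_g$ depends
linearly on the vector $g$ of coupling coefficients of the input types
occurring in $\Gamma$. Let $k_0$ be the field generated by the coefficients of
$F$.

\medskip\noindent\emph{$F$ is nonresonant.}
The Galois group of the roots of the distinct $f_{\tau,i}$ over $k_0$ is a
product of full symmetric groups. Take a relation
$\sum n(f,\rho)\,r(f,\rho)=0$ over $\Q$. Apply the transposition of two roots
$\rho,\rho'$ of one polynomial $f$, and subtract. We get
\[
\bigl(n(f,\rho)-n(f,\rho')\bigr)\bigl(r(f,\rho)-r(f,\rho')\bigr)=0 .
\]
If the second factor vanished, then by symmetry all the residues of $f$ would
be equal, and hence zero. So $n(f,\cdot)$ is constant.

If there are no coupling coefficients, all nodes are scalar and have no
inputs, and the theorem follows from Proposition~\ref{prop:flats}. Otherwise
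let $\eps$ be one entry of $g$ and put $G=G_g/\eps$. Then $X_\Gamma=F+\eps G$,
and $\eps$ is transcendental over the field generated by the coefficients of
$F$ and $G$. The entries of $g$ are algebraically independent over the
algebraic closure $\bar k_0$. Consequently:
\begin{equation}\label{eq:principle}
\text{a homogeneous linear condition over $\bar k_0$ that holds for $g$ holds
for all couplings.}
\end{equation}
We will apply this to the linear \emph{test couplings}. These have a single
nonzero $g_{\tau,i}$, equal either to $x_j$ with $j\ne i$, or to the sum
$\sum_\gamma u_{\gamma,j}$ over the input edges of one color.

\medskip\noindent\emph{$G$ is transmitting.}
By genericity, $G_{(a,i)}$ involves every other coordinate of $a$ and every
coordinate of every input of $a$. So a set of indices is closed exactly when
it consists of all the coordinates of a set of nodes that contains the inputs
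of its members.

Suppose that the frozen set of a flat is not closed. Then for some frozen
index $(a,i)$ and some test coupling, the $(a,i)$ component has degree exactly
one on the flat. It is therefore not a linear combination of the kind in
Definition~\ref{def:transmit}. By \eqref{eq:principle}, neither is $G_{(a,i)}$.

\medskip\noindent\emph{The pattern.}
Now \ref{empt:transfer} applies and gives a flat $\Delta$. Its frozen set is
closed, and we regard it as a set $S$ of nodes. By
Lemma~\ref{lem:position}(1) and \eqref{eq:principle}, the normal components of
every test coupling on $\Delta$ have the form $LA$. They have degree at most
$1\le d-2$, so they vanish by Lemma~\ref{lem:L}. Thus every test coupling has
equal components, on $\Delta$, at any two nonconstant coordinates that agree
on $\Delta$.

Two such coordinates have the same polynomial $f$. So they are $x_{a,i}$ and
$x_{b,i}$ with $\tau(a)=\tau(b)$. The test couplings $x_j$ show that then
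$x_a=x_b$ on $\Delta$. We write $a\bowtie b$ in this case. The test couplings
$\sum_\gamma u_{\gamma,1}$ show that $a$ and $b$ receive the same number of
edges of each color from each $\bowtie$-class. As $\tau(a)=\tau(b)$, they also
receive the same number of edges of each color from $S$. Hence $(S,\bowtie)$
is a pattern, and $\Delta(S,\bowtie)$ is the direction space of $\Delta$.

\medskip\noindent\emph{The position of $Z$.}
On $\Delta(S,\bowtie)$, equivalent nodes have the same state, and their input
values agree up to an isomorphism of input trees. The homogeneous part of
degree $d$ of each coupling is invariant under such isomorphisms. So the part
of degree $d$ of $G^v$ vanishes on $\Delta(S,\bowtie)$, that is,
$\deg\Psi_n<d$. By Lemma~\ref{lem:position}(2) and \ref{empt:transfer},
$Z=p+\Delta(S,\bowtie)$ for some $p$.

If $e\le d-2$, then $\deg\Psi_n\le d-2$. If no edge leads from $S$ to its
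complement, the same matching of inputs gives $\Psi_n=0$. In both cases
Lemma~\ref{lem:position}(3) shows that $v=0$ on $Z$. That is, $p_a=p_b$ for
$a\bowtie b$.
\end{proof}

\appendix

\section{Elements of algebraic geometry}

We recall the standard facts used above. For the analytic ones see
\cite{Chirka}.

\subsection{Invariant sets}

\begin{empt}
An algebraic set $Z\subset\C^N$ is \emph{invariant} under a polynomial vector
field $X$ if the derivation $X$ preserves the ideal of $Z$. Equivalently, every
holomorphic solution that starts in $Z$ stays in $Z$ under analytic
continuation. The irreducible components of an invariant set are invariant.
The Zariski closure of a solution is irreducible and invariant. If a
polynomial map sends $X$ to $X'$, the Zariski closure of the image of an
$X$-invariant set is $X'$-invariant.
\end{empt}

\begin{empt}\label{app:conj}
Let $k_1\subset\C$ be a countable field. Any two numbers transcendental over
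$k_1$ are related by an automorphism $\sigma$ of $\C$ fixing $k_1$. Applying
$\sigma$ to coordinates sends algebraic sets to algebraic sets, and preserves
irreducibility, dimension and degree. If $Z$ is invariant under $X$, then
$\sigma(Z)$ is invariant under the field obtained by applying $\sigma$ to the
coefficients of $X$.
\end{empt}

\subsection{Limits}

\begin{empt}\label{app:limits}
Let $Z_n\subset\C^N$ be algebraic sets of pure dimension $k$ and degree at most
$D$. By the compactness of Chow varieties, or by Bishop's theorem, a
subsequence of their closures in $\CP^N$ converges in the Hausdorff metric.
The limiting set is algebraic, of pure dimension $k$ and degree at most $D$.

We call its part in $\C^N$ the \emph{limit} of the $Z_n$. It consists of the
limits of the convergent sequences $p_n\in Z_n$, and it is empty or of pure
dimension $k$. Suppose that $Z_n$ is invariant under $X_n$ and that $X_n\to X$
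locally uniformly. Then the limit is invariant under $X$, by the continuous
dependence of solutions.
\end{empt}

\begin{empt}\label{app:max}
Let $\Sigma$ be an analytic set without isolated points in an open subset of
$\C^n$, and let $h$ be holomorphic on $\Sigma$. The set of points where $|h|$
attains its maximum is a union of irreducible components of $\Sigma$. In
particular it is empty or noncompact.
\end{empt}

\end{document}
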